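\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Fl}{\mathrm{Fl}}
\newcommand{\Gr}{\mathrm{Gr}}

\begin{document}

\title[A short proof of the Purbhoo--Sottile rule]{A short proof of the Purbhoo--Sottile rule:\\ forgetting one subspace at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Purbhoo and Sottile showed that, on a partial flag manifold, intersection numbers of Schubert classes pulled back from Grassmannians count filtered tableaux. We prove this by one induction with two moves: multiply two classes on the first Grassmannian, or forget the smallest subspace of the flag. The only Schubert calculus we use is that of a single Grassmannian. The proof involves no permutations, Bruhat orders or Schubert polynomials, and it treats all flag types at once.
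\end{abstract}

\maketitle

\section{The theorem}

Fix $n$ and a set $\alpha\subseteq\{1,\dots,n\}$ containing $n$. Let $\Fl_\alpha$ be the manifold of flags $(V_a)_{a\in\alpha}$ of nested subspaces of $\C^n$ with $\dim V_a=a$. Let $\pi_a\colon\Fl_\alpha\to\Gr(a,n)$ be the projections. We write $\int$ for the coefficient of the class of a point.

A \emph{box} is a pair $(r,c)$, drawn in row $r$ and column $c$ as in a matrix. Put
\[
R_a=\{(r,c): 1\le r\le a<c\le n\},\qquad S_\alpha=\bigcup_{a\in\alpha}R_a .
\]
Thus $R_a$ is an $a\times(n-a)$ rectangle, and these rectangles share their upper right corner. Including $n$ in $\alpha$ is only a convenience, since $V_n=\C^n$ and $R_n=\emptyset$.

A \emph{shape} in $S_\alpha$ is a northwest-justified subset, that is, a lower order ideal of $S_\alpha$ in the componentwise order. A \emph{partition} $\nu\subseteq R_a$ is a sequence of integers $n-a\ge\nu_1\ge\dots\ge\nu_a\ge0$, identified with the set $\{(r,c)\in R_a: c\le a+\nu_r\}$. It indexes a Schubert class $\sigma_\nu\in H^{2|\nu|}(\Gr(a,n))$. We write $\sigma^a_\nu=\pi_a^*\sigma_\nu$.

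A \emph{Littlewood--Richardson (LR) tableau} of content $\lambda$ is a filling of a skew diagram with $\lambda_j$ entries equal to $j$, for each $j$, such that rows weakly increase, columns strictly increase, and the following holds. When the rows are read from right to left, top row first, every initial segment contains at least as many entries $j$ as entries $j+1$, for each $j$.

Throughout, $\Lambda=((a_1,\lambda^1),\dots,(a_s,\lambda^s))$ is a possibly empty list with $a_1\le\dots\le a_s$ in $\alpha$ and partitions $\lambda^i\subseteq R_{a_i}$. We put
\[
P_\Lambda=\sigma^{a_1}_{\lambda^1}\cdots\sigma^{a_s}_{\lambda^s}.
\]
A \emph{filtered tableau from $\nu$ to $\mu$ with content $\Lambda$} is a chain of shapes
\[
\nu=\mu^0\subseteq\mu^1\subseteq\dots\subseteq\mu^s=\mu
\qquad\text{with}\qquad \mu^i\setminus\mu^{i-1}\subseteq R_{a_i},
\]
together with an LR tableau of content $\lambda^i$ on each skew diagram $\mu^i\setminus\mu^{i-1}$.

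\begin{theorem}[Purbhoo--Sottile {\cite[Theorem 1.2]{PS}}]\label{main}
The intersection number $\int_{\Fl_\alpha}P_\Lambda$ is the number of filtered tableaux from $\emptyset$ to $S_\alpha$ with content $\Lambda$.
\end{theorem}

The statement in \cite{PS} assumes $\sum_i|\lambda^i|=\dim\Fl_\alpha$. Otherwise both numbers are zero, so we omit this assumption.

\section{Earlier work and what is new}

The simplest earlier proof that I know is the original one. Purbhoo and Sottile work first on the complete flag manifold, where they compute the coefficients of $P_\Lambda$ indexed by ``valley permutations''. Besides the classical LR rule, they use two results of Bergeron and Sottile \cite{BS}. One is the description of the $a$-Bruhat order, which restricts the permutations $w$ such that $\sigma_w$ occurs in $\sigma_v\sigma^a_\lambda$. The other, a main theorem of that fifty-page paper, says that for $v\le w$ in this order the coefficient depends on $v$ and $w$ only through $wv^{-1}$. A second induction, which inserts auxiliary rectangular partitions, then passes to partial flags. They also outline a route through Kogan's rule on RC-graphs \cite{Ko}, but do not carry it out.

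Later rules compute more general products. Lenart \cite{Le} uses growth diagrams. Huang \cite{Hu} generalizes the result of \cite{PS} to permutations with separated descents, using jeu de taquin on bumpless pipe dreams. Other rules for separated descents are due to Huang and Pylyavskyy \cite{HP}, Knutson and Zinn-Justin \cite{KZ}, and Fan, Guo and Xiong \cite{FGX}. These works prove more than Theorem~\ref{main}, but they need more machinery and their rules count different objects.

What is new here is the proof. We let filtered tableaux start at an arbitrary partition in the first rectangle, and observe that they then obey the same recursion as the integral does when the smallest subspace is forgotten. This removes both Bergeron--Sottile results, the valley permutations and the passage through complete flags. Their place is taken by Lemma~\ref{forget}, which we prove in a few lines from the definition of a Schubert variety.

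That lemma is not new. It is a case of the Gysin formula of J\'ozefiak, Lascoux and Pragacz \cite{JLP}, and the linear algebra in our proof of it appears in Buch's work on quantum cohomology \cite[Lemma 2 and proof of Theorem 1]{Bu}. Integrating over a flag manifold one step at a time is also a standard device; see for example \cite{DP}.

\section{The proof}

\subsection*{Background}
We use three textbook facts \cite[\S9.4 and Appendix B]{Fu}. Fix a complete flag $E_\bullet$ in $\C^n$.

\begin{enumerate}
\item[(A)] The class $\sigma_\nu$ is the class of the Schubert variety
\[
\Omega_\nu=\{V\in\Gr(a,n): \dim(V\cap E_{n-a+r-\nu_r})\ge r\ \text{ for } 1\le r\le a\},
\]
which is irreducible of codimension $|\nu|$. The conditions with $\nu_r=0$ are automatic. At a general point of $\Omega_\nu$ all $a$ inequalities are equalities. Since $\pi_a$ is a locally trivial bundle with irreducible fibre, $\pi_a^{-1}(\Omega_\nu)$ is irreducible of codimension $|\nu|$ and has class $\sigma^a_\nu$.

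\item[(B)] (The classical LR rule.) On $\Gr(a,n)$ we have $\sigma_\nu\sigma_\lambda=\sum_\kappa c^{\kappa/\nu}_\lambda\sigma_\kappa$. The sum is over partitions $\kappa$ with $\nu\subseteq\kappa\subseteq R_a$, and $c^{\kappa/\nu}_\lambda$ is the number of LR tableaux of content $\lambda$ on $\kappa\setminus\nu$.

\item[(C)] Let $p\colon M\to M'$ be a morphism of smooth complex projective varieties and $X\subseteq M$ an irreducible closed subvariety. Then $p_*[X]=0$ if $\dim p(X)<\dim X$, and $p_*[X]=[p(X)]$ if a general point of $p(X)$ has exactly one preimage in $X$. Moreover $\int_M\xi\cdot p^*\eta=\int_{M'}p_*\xi\cdot\eta$ (the projection formula).
\end{enumerate}

\subsection*{Forgetting the smallest subspace}
Suppose $\alpha\ne\{n\}$. Let $a<b$ be its two smallest elements and put $\beta=\alpha\setminus\{a\}$. The map $p\colon\Fl_\alpha\to\Fl_\beta$ that forgets $V_a$ has fibre $\Gr(a,b)$, of dimension $a(b-a)$. Correspondingly,
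\[
S_\alpha=B\sqcup S_\beta,
\]
where $B$, the part of $S_\alpha$ in columns $\le b$, is an $a\times(b-a)$ rectangle. Here is $S_\alpha$ for $\alpha=\{2,4,5,7\}$, with $B$ in black:
\[
\begin{array}{ccccc}
\blacksquare&\blacksquare&\square&\square&\square\\
\blacksquare&\blacksquare&\square&\square&\square\\
&&\square&\square&\square\\
&&\square&\square&\square\\
&&&\square&\square
\end{array}
\]
For a partition $\nu\subseteq R_a$ put $\bar\nu=\nu\setminus B$. This is the partition in $R_b$ with $\bar\nu_r=\max(\nu_r-(b-a),0)$ for $r\le a$, and $\bar\nu_r=0$ for $r>a$.

\begin{lemma}\label{forget}
If $B\subseteq\nu$ then $p_*\sigma^a_\nu=\sigma^b_{\bar\nu}$. Otherwise $p_*\sigma^a_\nu=0$.
\end{lemma}

\begin{proof}
Let $X=\pi_a^{-1}(\Omega_\nu)\subseteq\Fl_\alpha$ and $Y=\pi_b^{-1}(\Omega_{\bar\nu})\subseteq\Fl_\beta$. Put $k_r=n-a+r-\nu_r$, so that $k_1<\dots<k_a$. When $\nu_r\ge b-a$ we also have $k_r=n-b+r-\bar\nu_r$. By (A), the two varieties are defined by
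\begin{align*}
X&:\quad \dim(V_a\cap E_{k_r})\ge r\quad\text{for all } r\le a,\\
Y&:\quad \dim(V_b\cap E_{k_r})\ge r\quad\text{for all } r\le a \text{ with }\nu_r\ge b-a.
\end{align*}
Since $V_a\subset V_b$, we have $p(X)\subseteq Y$. Also
\[
\dim X-\dim Y=|B|-|\nu|+|\bar\nu|=|B\setminus\nu| .
\]
So $p_*[X]=0$ if $B\not\subseteq\nu$.

If $B\subseteq\nu$, then $\nu_r\ge b-a$ for all $r\le a$, and a general point of $Y$ has $\dim(V_b\cap E_{k_a})=a$. A preimage in $X$ of this point has $V_a\subseteq E_{k_a}$, which forces $V_a=V_b\cap E_{k_a}$. This choice does give a point of $X$, because then $V_a\cap E_{k_r}=V_b\cap E_{k_r}$ for all $r\le a$. So there is exactly one preimage, and $p_*[X]=[Y]$.
\end{proof}

\subsection*{The induction}
Let $a=\min\alpha$. The rectangle $R_a$ consists of the top $a$ rows of $S_\alpha$, so the shapes contained in $R_a$ are exactly the partitions in $R_a$. Theorem~\ref{main} is the case $\nu=\emptyset$ of the following statement.

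\begin{proposition}\label{skew}
Let $a=\min\alpha$ and let $\nu\subseteq R_a$ be a partition. Then
\[
I_\alpha(\nu,\Lambda):=\int_{\Fl_\alpha}\sigma^a_\nu\,P_\Lambda
\]
equals the number $N_\alpha(\nu,\Lambda)$ of filtered tableaux from $\nu$ to $S_\alpha$ with content $\Lambda$.
\end{proposition}

\begin{proof}
We use induction on $|\alpha|+s$. If $\alpha=\{n\}$, then $\Fl_\alpha$ is a point, all the diagrams are empty, and both numbers are $1$. Assume $\alpha\neq\{n\}$.

\emph{Case 1: $s\ge1$ and $a_1=a$.} Let $\Lambda'$ be $\Lambda$ without its first term. Then
\[
I_\alpha(\nu,\Lambda)=\sum_{\nu\subseteq\kappa\subseteq R_a}c^{\kappa/\nu}_{\lambda^1}\,I_\alpha(\kappa,\Lambda'),
\qquad
N_\alpha(\nu,\Lambda)=\sum_{\nu\subseteq\kappa\subseteq R_a}c^{\kappa/\nu}_{\lambda^1}\,N_\alpha(\kappa,\Lambda').
\]
The first equation is (B). The second sorts filtered tableaux by the shape $\kappa=\mu^1$. The right sides agree by induction.

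\emph{Case 2: no $a_i$ equals $a$.} Take $b,\beta,B,p$ as above. Every $a_i$ lies in $\beta$, so $P_\Lambda$ is pulled back from $\Fl_\beta$. By the projection formula and Lemma~\ref{forget},
\[
I_\alpha(\nu,\Lambda)=
\begin{cases}
I_\beta(\bar\nu,\Lambda)&\text{if }B\subseteq\nu,\\
0&\text{otherwise.}
\end{cases}
\]
The same formula holds for $N$. Indeed, no $R_{a_i}$ meets $B$, so a filtered tableau can reach $S_\alpha$ only if $B\subseteq\nu$. Since $B$ is itself a shape, deleting it is a bijection from the shapes in $S_\alpha$ that contain $B$ to the shapes in $S_\beta$. This leaves every difference $\mu^i\setminus\mu^{i-1}$ unchanged, so $N_\alpha(\nu,\Lambda)=N_\beta(\bar\nu,\Lambda)$ when $B\subseteq\nu$. Finally, $I_\beta(\bar\nu,\Lambda)=N_\beta(\bar\nu,\Lambda)$ by induction.
\end{proof}

This completes the proof of Theorem~\ref{main}.

\begin{example}
The proof is also a way to compute. Take $n=6$, $\alpha=\{2,3,4,6\}$ and $P_\Lambda=h_2^4\,h_3^5\,h_4^4$, where $h_a=\sigma^a_{1}$. In each line below we multiply on one Grassmannian and then apply Lemma~\ref{forget}:
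\begin{align*}
h_2^4&=\sigma^2_{4}+3\sigma^2_{31}+2\sigma^2_{22}&&\longmapsto\quad 3\sigma^3_{2}+2\sigma^3_{11},\\
(3\sigma^3_{2}+2\sigma^3_{11})\,h_3^5&=53\sigma^3_{331}+52\sigma^3_{322}&&\longmapsto\quad 53\sigma^4_{22}+52\sigma^4_{211},\\
(53\sigma^4_{22}+52\sigma^4_{211})\,h_4^4&=(53\cdot2+52\cdot3)\,\sigma^4_{2222}&&\longmapsto\quad 262 .
\end{align*}
This agrees with the count in the appendix of \cite{PS}.
\end{example}

\section{A complement: valley permutations}

Nothing in this section is needed for Theorem~\ref{main}. We show that the same induction also yields the auxiliary theorem on complete flags from which Purbhoo and Sottile deduce their rule.

A permutation $w$ of $\{1,\dots,n\}$ is a \emph{valley permutation} if $w(1)>\dots>w(f)$ and $w(f+1)<\dots<w(n)$ for some $f$. Let $\mu=\{(r,c):r<c,\ w(r)>w(c)\}$ be its set of inversions. For $r\le f$, row $r$ of $\mu$ consists of the first $w(r)-1$ boxes of row $r$ of the staircase $S_{\{1,\dots,n\}}$, and the other rows are empty. So $\mu$ is a shape, namely the one attached to $w$ in \cite{PS}.

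\begin{theorem}[{\cite[Theorem 2.2]{PS}}]
Let $w$ be a valley permutation with shape $\mu$. On the complete flag manifold, the coefficient of $\sigma_w$ in $P_\Lambda$ is the number of filtered tableaux from $\emptyset$ to $\mu$ with content $\Lambda$.
\end{theorem}

We need two more standard facts.
\begin{enumerate}
\item[(D)] The coefficient of $\sigma_w$ in a class is the integral of that class over
\[
X_w=\{V_\bullet:\dim(V_a\cap E_q)\ge\#\{i\le a:w(i)\le q\}\text{ for all }a,q\}.
\]
The dimension of $X_w$ is the number of inversions of $w$ \cite[Chapter 10]{Fu}.
\item[(E)] On the smaller Grassmannian $\{V\in\Gr(a,n):V\supseteq E_m\}=\Gr(a-m,n-m)$, the class $\sigma_\nu$ restricts to $\sigma_\nu$ if $\nu$ has at most $a-m$ nonzero parts, and to $0$ otherwise. This follows from Giambelli's formula, since the tautological quotient bundle restricts to the tautological quotient bundle.
\end{enumerate}

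\begin{proof}
For $a<n$ let $j_a$ be the number of boxes of $\mu$ in column $a+1$, and put
\[
m_a=a-j_a=\#\{i\le a:w(i)<w(a+1)\}.
\]
If $m_a>0$, then $w$ increases from position $a+1$ on, so all values below $w(a+1)$ occur in the first $a$ positions. Hence $m_1\le\dots\le m_{n-1}$ and $\{1,\dots,m_a\}\subseteq\{w(1),\dots,w(a)\}$.

Let $Z_a\subseteq\Fl_{\{a,\dots,n\}}$ be defined by $V_c\supseteq E_{m_c}$ for $a\le c<n$. Then $Z_n$ is a point and $Z_a\to Z_{a+1}$ is a $\mathbb P^{j_a}$-bundle. So $Z_1$ is irreducible of dimension $|\mu|$. It contains $X_w$, and therefore equals $X_w$.

We claim that, for every partition $\nu\subseteq R_a$ and every $\Lambda$ with all $a_i\ge a$, the integral $\int_{Z_a}\sigma^a_\nu P_\Lambda$ counts the filtered tableaux in $S_{\{a,\dots,n\}}$ from $\nu$ to $\mu\cap S_{\{a,\dots,n\}}$ with content $\Lambda$. By (D), the theorem is the case $a=1$, $\nu=\emptyset$. We repeat the induction of Proposition~\ref{skew}. The base case and Case~1 are unchanged.

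In Case~2, $B$ is column $a+1$, and no step of a filtered tableau adds a box to it. So the count is zero unless $\nu\cap B=\mu\cap B$, that is, unless $\nu$ has exactly $j_a$ nonzero parts. In that event, deleting this column identifies the count with the one for $a+1$ and $\bar\nu$.

For the integral, regard $Z_a$ and $Z_{a+1}$ as subvarieties of flag manifolds of $\C^n/E_{m_a}$. There $Z_a=p^{-1}(Z_{a+1})$, where $p$ forgets the smallest subspace, which now has dimension $j_a$. If $\nu$ has more than $j_a$ nonzero parts, the integral vanishes by (E). Otherwise apply (E), the projection formula with $[Z_a]=p^*[Z_{a+1}]$, and Lemma~\ref{forget}. (If $j_a=0$, then $p$ is an isomorphism and the lemma is trivial.) The integral vanishes if $\nu$ has fewer than $j_a$ nonzero parts, and equals $\int_{Z_{a+1}}\sigma^{a+1}_{\bar\nu}P_\Lambda$ if it has exactly $j_a$. The two sides again satisfy the same recursion.
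\end{proof}

\end{document}
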